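\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{Short proofs for betting strategies with bounded splits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Petrovi\'c's theorems on bounded splits. Given finitely many computable Kolmogorov-Loveland betting strategies, some non-Martin-L\"of random sequence defeats them all under either of these hypotheses:
\begin{enumerate}[label=(\Roman*)]
\item\label{upper} For some unbounded computable $g$, each strategy almost surely skips at least $g(\ell)$ of the first $\ell$ positions, for all large $\ell$.
\item\label{lower} For some sublinear $g$, each strategy almost surely skips at most $g(\ell)$ of the first $\ell$ positions, for all large $\ell$.
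\end{enumerate}
In case \ref{upper} we take the leftmost sequence on which the capital and the number of splits stay within bounds. The same argument handles strategies that bet on arbitrary clopen sets. For these it raises the permitted number of splits from $\ell-\log\ell-g(\ell)$ to $\ell-g(\ell)$.
\end{abstract}

\section{Introduction}

Can computable gamblers, free to choose the order in which they read the bits, win on every sequence that is not Martin-L\"of random (MLR)? This was for a long time a central question of algorithmic randomness \cite{MN}.

Such a gambler is called a Kolmogorov-Loveland betting strategy (KLBS). It repeatedly picks an unread position, stakes some of its capital on the bit there at even odds, and then reads the bit. It wins if its capital is unbounded.

Petrovi\'c \cite{P22} proved that two computable KLBS-es cannot win on all non-MLR sequences if they satisfy \ref{upper} or \ref{lower}. His main result is a form of case \ref{upper} for a much wider class of strategies. We reprove all three theorems of that paper. Case \ref{upper} comes down to counting the nodes of a binary tree, and case \ref{lower} to the martingale convergence theorem.

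\subsection{Related results}

Kolmogorov-Loveland randomness goes back to \cite{MSU}. It is shown there and in \cite{MMNRS} that pairs of KLBS-es win on large classes of non-MLR sequences.

In \cite{LM}, Liu and Meng recently answered the question above: there is a non-MLR sequence on which no computable KLBS wins. They build on \cite{P25}. For KLBS-es their theorem contains both \ref{upper} and \ref{lower}, and we do not reprove it. Its proof is much longer than the ones here. It needs a normalization of wagers, weak limits in $L^2$, and sparse systems of parity equations.

Their theorem does not cover strategies that bet on arbitrary clopen sets. Indeed, without a bound on splits, two computable strategies of that kind can win on all non-MLR sequences \cite{P12}. For such strategies the only earlier proof we know is the one in \cite{P22}.

\subsection{Main result}

A general bet divides the sequences that are still possible into two clopen sets. To measure how much a strategy learns about the first $\ell$ bits of a sequence, fix all the other bits. This leaves a \emph{fiber} of $2^\ell$ sequences, and we count the bets that separate members of the fiber.

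We show that if this count is at most $\ell-g(\ell)$, with $g$ computable and unbounded, then finitely many computable strategies all fail on some non-MLR sequence (Theorem~\ref{th_upper}). This contains Theorem~1 of \cite{P22}, which assumes the smaller bound $\ell-\log\ell-g(\ell)$. It also contains Theorem~2 there, which allows $\ell-g(\ell)$ but requires each bet to divide the remaining members of a fiber evenly whenever it separates them.

From \cite{P22} we keep the idea of following a least surviving candidate in each fiber and charging its replacements to the parts of the strategies. Two things change.
\begin{itemize}
\item We count the parts by their depth alone. In \cite{P22} this is done only for evenly dividing strategies, and the general case goes through the cardinalities of the parts.
\item One sequence, the leftmost member of an effectively closed set, serves as the candidate for all fiber sizes at once. So there are no games to nest, and no positive measure to carry from one level of the test to the next.
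\end{itemize}
Leftmost members of effectively closed sets are a standard tool \cite{DH}, as is compressing an object by counting the changes in its approximation \cite{B}.

Case \ref{lower} is Theorem~\ref{th_lower}, which contains Theorem~3 of \cite{P22}. As in \cite{P22}, we find sparse positions that the strategies are very likely to read. As in \cite{LM}, we force some bits and make the wagers on them summable. Here martingale convergence supplies small wagers, so the forced bits can all be $0$, and neither a savings trick nor a normalization of wagers is needed.

\section{Notation}

A \emph{sequence} is an element of $\Omega=\{0,1\}^{\mathbb N}$. The \emph{size} of a set of sequences is its uniform measure $\lambda$. \emph{Leftmost} means lexicographically least; every nonempty closed set has a leftmost member. For a finite set of positions $I$, the \emph{$I$-fiber} of a sequence $\sigma$ consists of the $2^{|I|}$ sequences that agree with $\sigma$ outside $I$.

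A sequence is \emph{non-MLR} if it lies in all of the sets $U_k$ of some uniformly effectively open family with $\lambda(U_k)=O(2^{-k})$.

Besides elementary measure theory we use only Doob's theorem: a nonnegative martingale converges almost surely to a finite limit \cite[Chapter 11]{W}.

\section{Definitions}

The notions below are those of \cite{P22}, in lighter notation.

\begin{definition}
A \emph{betting strategy} is a finite or infinite binary tree of nonempty clopen sets, called \emph{parts}, with root $\Omega$. Each part $v$ carries a mass $\mu(v)\geq0$. Unless $v$ is a leaf, a \emph{bet} splits it into two parts $v_0,v_1$ that partition it, with $\mu(v)=\mu(v_0)+\mu(v_1)$. This bet is \emph{made on} every sequence in $v$.

The \emph{capital} of $v$ is $c(v)=\mu(v)/\lambda(v)$. The strategy \emph{wins} on $\sigma$ if the parts containing $\sigma$ have unbounded capital. It is \emph{computable} if an algorithm enumerates its bets, producing each part before splitting it, and the masses of the parts are uniformly computable reals.

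The strategy is a \emph{KLBS} if every bet splits a part $v$ according to the bit at one position. The two new capitals are then $c(v)\pm w$, where $w\geq0$ is the \emph{wager} on that position.
\end{definition}

Since leaves are allowed, this includes partial strategies. As the bets are enumerated, the capital of the smallest part so far that contains $\sigma$ forms a nonnegative martingale under $\lambda$. So the capital converges almost surely, and a strategy wins only on a nullset.

\begin{definition}
A bet \emph{cuts} a set $F$ if both $v_0$ and $v_1$ meet $F$. Let $\pi=p_1,p_2,\dots$ be a computable sequence of distinct positions. A strategy has \emph{splits on $\pi$ upper bounded by $f$} if, for almost every $\sigma$ and all large $\ell$, at most $f(\ell)$ of its bets made on $\sigma$ cut the $\{p_1,\dots,p_\ell\}$-fiber of $\sigma$. Replacing ``at most'' by ``at least'' defines \emph{lower bounded}.
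\end{definition}

\begin{remark}
On a given sequence $\sigma$, a KLBS bets on each position at most once, and the bet cuts the $I$-fiber of $\sigma$ exactly when the position is in $I$. So \ref{upper} and \ref{lower} are the upper and lower bounds $\ell-g(\ell)$ for $\pi=1,2,\dots$.
\end{remark}

\section{Finite game}\label{sec_finite}

We discard a sequence as soon as its capital or its number of splits becomes too large. The point of this section is that a single fiber suffers few rounds of discarding.

Fix $n$ computable strategies with splits on $\pi$ upper bounded by $\ell-g(\ell)$, where $g$ is computable and unbounded. Compute $\ell_1<\ell_2<\cdots$ with $\ell_k\geq2k$ and $g(\ell_k)>k$, and put $N_k=\ell_k-k$. Let $F_k(\sigma)$ be the $\{p_1,\dots,p_{\ell_k}\}$-fiber of $\sigma$, called a \emph{$k$-fiber}. Thus $F_1(\sigma)\subseteq F_2(\sigma)\subseteq\cdots$.

Enumerate the bets of all $n$ strategies together, at most one at each stage $t=1,2,\dots$. For each part compute an integer within $1$ of its capital, called its \emph{estimate}.

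\begin{definition}
Given $m\geq1$, let $P_t$ be the set of sequences $\sigma$ such that for each strategy, up to and including stage $t$,
\begin{enumerate}[label=(\alph*)]
\item\label{cap} every part containing $\sigma$ has estimate at most $m$, and
\item\label{cuts} for every $k\geq m$, at most $N_k$ of the bets made on $\sigma$ cut $F_k(\sigma)$.
\end{enumerate}
\end{definition}

The sets $P_t$ decrease with $t$. Since $N_k\geq k$, condition \ref{cuts} matters only for $k<t$, so $P_t$ is a clopen set computable from $t$.

On almost every sequence no strategy wins and the bound in \ref{cuts} holds at all stages for all large $k$. Take one such sequence, and fix $m$ so large that it belongs to every $P_t$. Then $P=\bigcap_tP_t$ is closed and nonempty.

\begin{lemma}\label{count}
If $k\geq m$ and $F$ is a $k$-fiber, there are at most $n2^{N_k+1}$ distinct sets among $P_0\cap F,\ P_1\cap F,\dots$.
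\end{lemma}

\begin{proof}
If a part $v$ meets $F$, call $v\cap F$ its \emph{trace}. The traces of one strategy form a binary tree with root $F$: a bet that cuts $F$ divides a trace into two children, and other bets create no new trace. The depth of $v\cap F$ in this tree is the number of bets leading to $v$ that cut $F$.

Suppose that $P_t\cap F\neq P_{t-1}\cap F$, and pick a sequence $\sigma\in F$ that is discarded at stage $t$. At this stage some strategy $B$ splits a part $v$ containing $\sigma$. Charge the stage to the trace $u=v\cap F$ in the tree of $B$. As $\sigma\in P_{t-1}$, condition \ref{cuts} shows that $u$ has depth at most $N_k$. We check that this node is never charged again.

\emph{The bet cuts $F$.} Every part that $B$ splits later lies inside $v_0$, inside $v_1$, or outside $v$. So its trace is not $u$.

\emph{The bet does not cut $F$.} Then all of $u$ lies in one new part, say $v_0$. For $j\leq k$ the bet does not cut $F_j(\sigma)\subseteq F$ either. So $\sigma$ was discarded because the estimate of $v_0$ exceeds $m$, or because $B$ violated \ref{cuts} for some $j>k$. Either reason applies to every member of $u$, since they have all received the same bets from $B$ so far, and they share their $j$-fiber for $j>k$. Hence $u\cap P_t=\emptyset$, and $u$ has no member left to discard.

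Each of the $n$ trees has at most $2^{N_k+1}-1$ nodes of depth at most $N_k$. So $P_t\cap F$ changes fewer than $n2^{N_k+1}$ times.
\end{proof}

\section{Constructing the Martin-L\"of test}

The leftmost member of $P$ is also the leftmost member of $P$ in each of its fibers. By Lemma~\ref{count}, few sequences ever appear to have this property.

\begin{theorem}\label{th_upper}
Let $\pi$ be a computable sequence of distinct positions and $g$ an unbounded computable function. If finitely many computable betting strategies have splits on $\pi$ upper bounded by $\ell-g(\ell)$, then there is a non-MLR sequence on which none of them wins.
\end{theorem}

\begin{proof}
With the notation of Section~\ref{sec_finite}, let $\alpha$ be the leftmost member of $P$. By \ref{cap}, no strategy has capital above $m+1$ on $\alpha$. For $k\geq m$ put
\[
U_k=\{\sigma:\ \text{for some $t$, $\sigma$ is the leftmost member of }P_t\cap F_k(\sigma)\}.
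\]
For fixed $t$ and $k$ the condition defines a clopen set that we can compute, so the sets $U_k$ are uniformly effectively open. By Lemma~\ref{count}, $U_k$ contains at most $n2^{N_k+1}$ of the $2^{\ell_k}$ members of each $k$-fiber. By Fubini's theorem,
\[
\lambda(U_k)\leq n2^{N_k+1-\ell_k}=2n\cdot2^{-k}.
\]
Finally, $F_k(\alpha)$ is finite, so for large $t$ we have $P_t\cap F_k(\alpha)=P\cap F_k(\alpha)$. The leftmost member of this set is $\alpha$. Thus $\alpha\in U_k$ for every $k\geq m$, and $\alpha$ is non-MLR.
\end{proof}

\section{ML-test for KLBS-es with lower bounded splits}

A strategy that reads nearly every position must read most of them with a tiny wager, because its capital converges. We compute a sparse set of such positions and fill it with zeros.

Fix finitely many computable KLBS-es with splits on $\pi=p_1,p_2,\dots$ lower bounded by $\ell-o(\ell)$. Let $G(p,k)$ be the set of sequences on which each of them bets on position $p$ with a wager less than $2^{-k}$. These sets are uniformly effectively open.

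\begin{lemma}\label{small}
For every $k$ there are infinitely many $p$ with $\lambda(G(p,k))>1-4^{-k}$.
\end{lemma}

\begin{proof}
Let $R_j$ be the set of sequences on which all the strategies bet on $p_j$. Almost every sequence lies in all but $o(\ell)$ of $R_1,\dots,R_\ell$. By bounded convergence the average of $\lambda(R_1),\dots,\lambda(R_\ell)$ tends to $1$, so $\limsup_j\lambda(R_j)=1$.

On almost every sequence the capitals converge, so only finitely many wagers are $2^{-k}$ or more. Such a sequence lies in only finitely many of the sets $R_j\setminus G(p_j,k)$. By bounded convergence again, the sizes of these sets tend to $0$. Hence $\limsup_j\lambda(G(p_j,k))=1$.
\end{proof}

\begin{theorem}\label{th_lower}
If finitely many computable KLBS-es have splits on $\pi$ lower bounded by $\ell-o(\ell)$, then there is a non-MLR sequence on which none of them wins.
\end{theorem}

\begin{proof}
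For $k=1,2,\dots$, search for a position $q_k$ and a clopen set $G_k\subseteq G(q_k,k)$ of size greater than $1-4^{-k}$. For $k>1$, require $q_k$ to exceed $q_{k-1}$ and every position on which $G_{k-1}$ depends. By Lemma~\ref{small} each search ends.

Let $\nu$ be the distribution of a sequence that has $0$ at the positions in $Q=\{q_1,q_2,\dots\}$ and independent fair bits elsewhere. The sets of sequences with $0$ at $q_1,\dots,q_k$ form a Martin-L\"of test, so $\nu$-almost every sequence is non-MLR. It remains to show that each strategy has bounded capital $\nu$-almost surely.

Since $G_k$ does not depend on the positions $q_{k+1},q_{k+2},\dots$,
\[
\nu(\Omega\setminus G_k)\leq2^k\lambda(\Omega\setminus G_k)<2^{-k}.
\]
By the Borel--Cantelli lemma, $\nu$-almost every sequence lies in $G_k$ for all large $k$.

Fix one strategy, with capital $c$. A bet with wager $w$ multiplies $1+c$ by a factor $1\pm w/(1+c)$, which is positive and at most $1+w$. Sort these factors into two running products, according to whether the position is in $Q$.
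\begin{itemize}
\item The first product has at most one factor for each $q_k$. This factor is at most $1+2^{-k}$ when the sequence is in $G_k$. So the product is $\nu$-almost surely bounded.
\item The second product is a nonnegative martingale under $\nu$, because each of its bets is on an unread fair bit. So it too is $\nu$-almost surely bounded.
\end{itemize}
Hence $1+c$ is $\nu$-almost surely bounded.
\end{proof}

\end{document}
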